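\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\crn}{\operatorname{cr}}
\tikzset{lab/.style={circle,draw,thin,fill=white,inner sep=0,minimum size=5mm,font=\scriptsize},
 dot/.style={circle,fill,inner sep=0,minimum size=1.3mm}}

\title{Bounded degree conjecture for simple $3$-connected\\ and for $4$-connected crossing-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $c$-crossing-critical if it is minimal with crossing number at least $c$. Bokal, Dvo\v{r}\'ak, Hlin\v{e}n\'y, Lea\~nos, Mohar, and Wiedera proved that these graphs have bounded maximum degree exactly when $c\le12$. Their examples for $c\ge13$ have parallel edges or $2$-cuts, and they asked what happens for simple $3$-connected graphs. We answer this for all $c$: for every $c\ge13$, there are simple $3$-connected $c$-crossing-critical graphs with any number of vertices of any prescribed degrees above $14$. We also show that higher connectivity does move the threshold. The $4$-connected $c$-crossing-critical multigraphs have bounded maximum degree precisely for $c\le25$.
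\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. The graph is \emph{$c$-crossing-critical} if $\crn(G)\ge c$ and $\crn(G')<c$ for all proper subgraphs $G'$. For $c=1$ these are the Kuratowski graphs and their subdivisions. For larger $c$ there are infinite families, found first by \v{S}ir\'a\v{n}~\cite{Sir} using parallel edges, and then by Kochol~\cite{Koc} among simple $3$-connected graphs.

Several parameters of $c$-crossing-critical graphs are bounded in terms of $c$, among them the crossing number~\cite{RT,CGHMW} and the path-width~\cite{H03}. Richter conjectured the same for the maximum degree. Dvo\v{r}\'ak and Mohar~\cite{DM} refuted the conjecture for $c\ge171$. Bokal, Dvo\v{r}\'ak, Hlin\v{e}n\'y, Lea\~nos, Mohar, and Wiedera~\cite{B} then proved that it is true for $c\le12$, whereas for each $c\ge13$ there are $3$-connected $c$-crossing-critical graphs with arbitrarily many vertices of arbitrarily large degree. Hlin\v{e}n\'y and Korbela~\cite{HK} replaced the computer-assisted step of that proof by a written one, and obtained arbitrarily many vertices of each of the degrees $3,\dots,d$.

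The examples of~\cite{B,HK} contain parallel edges. Subdividing these edges destroys $3$-connectivity, and both papers leave open whether the two properties can be had together. The last problem of~\cite{B} asks for which $c$ this is possible. The question goes back to Hlin\v{e}n\'y and Salazar~\cite{HS}, who asked whether simple $3$-connected $c$-crossing-critical graphs might even have bounded bandwidth. In the earlier simple $3$-connected constructions~\cite{H08,BBDH}, large degrees require large $c$. We give a complete answer.

\begin{theorem}\label{thm:simple}
For all integers $c\ge13$ and $d_1,\dots,d_q\ge15$, there exists a simple $3$-connected $c$-crossing-critical graph with $q$ distinct vertices of degrees exactly $d_1,\dots,d_q$.
\end{theorem}

By~\cite{B}, the range of $c$ cannot be extended. It is then natural to ask whether the threshold $13$ survives still stronger connectivity assumptions. It does not, and for $4$-connected graphs we find the new threshold exactly. As in~\cite{B}, parallel edges are allowed in the next two statements.

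\begin{theorem}\label{thm:bounded}
There is an integer $D$ such that all $4$-connected $c$-crossing-critical graphs with $c\le25$ have maximum degree at most $D$.
\end{theorem}

\begin{theorem}\label{thm:four}
For all integers $c\ge26$ and $d,m\ge1$, there exists a $4$-connected $c$-crossing-critical graph with at least $m$ vertices of degree at least $d$.
\end{theorem}

Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded} by refining the redrawing argument of~\cite{B}. The constructions for Theorems~\ref{thm:simple} and~\ref{thm:four} occupy Sections~\ref{sec:simple} and~\ref{sec:four}; neither relies on a computer or on the lower bounds of~\cite{B,HK}. Section~\ref{sec:conclusion} lists what remains open.

\section{Drawings and critical subgraphs}\label{sec:prelim}

Graphs may have parallel edges unless they are called simple, and connectivity means vertex connectivity. We draw in the plane or, equivalently, in the sphere. No edge passes through a vertex, and no three edges cross at one point. A bunch of $t$ parallel edges is a \emph{$t$-thick edge}. Every graph has an optimal drawing in which each bunch follows a single curve, since a bunch can be rerouted along its least crossed member. We use without comment that two curves in a disk meet if their ends alternate on its boundary.

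Fix $c$ and a graph $G$ with $\crn(G)\ge c$. A (thick) edge of $G$ is \emph{essential} if deleting the whole bunch leaves a graph of crossing number less than $c$. Like Dvo\v{r}\'ak and Mohar~\cite{DM}, we obtain critical graphs as subgraphs of explicit graphs with many essential edges.

\begin{observation}\label{obs:ess}
The graph $G$ has a $c$-crossing-critical subgraph, and every such subgraph contains a member of each essential bunch. Every edge that is crossed in a drawing of $G$ with exactly $c$ crossings is essential.
\end{observation}

A \emph{$2$-separation} of $H$ is a pair $(H_1,H_2)$ of edge-disjoint subgraphs, each with at least one edge, whose union is $H$ and which share exactly two vertices $u,w$. The other vertices of $H_i$ are its \emph{inner} vertices. The following fact is folklore.

\begin{lemma}\label{lem:two}
Let $(H_1,H_2)$ be a $2$-separation of a $c$-crossing-critical graph $H$, with common vertices $u,w$. If $H_2+uw$ is planar, then $H_2$ is a union of edge-disjoint $u$--$w$ paths. In particular, its inner vertices have even degree.
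\end{lemma}

\begin{proof}
Let $H_2'$ be the union of a maximum family of edge-disjoint $u$--$w$ paths in $H_2$, say of $\lambda$ paths. In an optimal drawing of $H_1\cup H_2'$, select the path with the fewest crossings with $H_1$, and erase $H_2'$. A $u$--$w$ cut of size $\lambda$ splits a plane drawing of $H_2$, with $u,w$ on the outer face, into two pieces. Draw these pieces close to $u$ and to $w$, and lead the cut edges along the selected path. This shows $\crn(H)\le\crn(H_1\cup H_2')$, and so $H_2'=H_2$ by criticality.
\end{proof}

Let $v_i$ be a vertex of degree $3$ in a simple $3$-connected graph $G_i$, for $i=1,2$. A \emph{zip product} of $G_1$ and $G_2$ arises from $G_1-v_1$ and $G_2-v_2$ by adding a perfect matching between the former neighbors of $v_1$ and those of $v_2$. It is again simple and $3$-connected.

\begin{theorem}[\cite{BCL}; see {\cite[Section 2]{B}}]\label{thm:zip}
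If $G_i$ is $c_i$-crossing-critical with $\crn(G_i)=c_i$ for $i=1,2$, then their zip product is $(c_1+c_2)$-crossing-critical and has crossing number $c_1+c_2$.
\end{theorem}

\section{$4$-connected $c$-crossing-critical graphs with $c\le25$}\label{sec:bounded}

We start from the following structural result.

\begin{theorem}[{\cite[Section 3]{B}}]\label{thm:fan}
There is a function $f$ with the following property. Let $c\ge1$ and $t\ge3$, and take an optimal drawing of a $2$-connected $c$-crossing-critical graph of maximum degree greater than $f(c,t)$. Then there are a path $Q$ in the boundary of a face, a vertex $v$ not on $Q$, and internally disjoint paths $P_1,\dots,P_t$ from $v$ to distinct vertices lying in this order on $Q$, otherwise disjoint from $Q$. No crossing lies on $P_1$, on $P_t$, or in the face of $P_1\cup Q\cup P_t$ that contains $P_2,\dots,P_{t-1}$.
\end{theorem}

We take $Q$ to run from $P_1$ to $P_t$, and call the closure of the last-named face the \emph{fan disk}. The face of the drawing along $Q$ lies outside this disk. By $2$-connectivity, $Q$ is therefore uncrossed, and edges outside the fan disk meet the disk only in $P_1\cup P_t$.

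The redrawings in the next proof are those of~\cite[Section 4]{B}. The new point is that $4$-connectivity forces one more crossing, which rules out $r=2$.

\begin{lemma}\label{lem:redraw}
If a $4$-connected $c$-crossing-critical graph $G$ has maximum degree greater than $f(c,24c+6)$, then there are integers $r\ge3$ and $k\ge0$ with $kr+2\le c$ and $kr+2\le\binom k2$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:fan} with $t=24c+6$, and let $X$ be the part of $G-v$ in the fan disk. A \emph{pinch} is a vertex that meets all paths of $X$ from $P_1$ to $P_t$. Every pinch lies on $Q$. If two inner vertices $w,w'$ of $Q$ are pinches, then $\{v,w,w'\}$ separates any vertex of $Q$ between them from the ends of $Q$. Hence the pinches inside $Q$ are confined to two consecutive vertices. We can thus choose $12c+1$ consecutive paths, renamed $P_0,\dots,P_{12c}$, such that the part of $Q$ which they span has no pinch.

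For $0\le i<4c$, let $T_i$ be the block of $G-(V(P_{3i}\cup P_{3i+3})\setminus\{v\})$ containing $P_{3i+1}\cup P_{3i+2}$. These blocks are $2$-connected and share only $v$. Let $e$ be the first edge of $P_{6c}$, and let $\mathcal D$ be an optimal drawing of $G-e$. At most $2c-2$ edges are crossed in $\mathcal D$. So there are blocks $L=T_a$ and $R=T_b$, with $a<2c\le b$, which are uncrossed in $\mathcal D$.

Let $M$ consist of the component of $G-V(L\cup R)$ containing $P_{6c}-v$, together with the edges joining it to $L\cup R$ and their ends. Let $S$ be the set of edges outside $L\cup M\cup R$. By maximality of the blocks, everything drawn between $L$ and $R$ in the fan disk belongs to $M$. Thus $M$ is drawn without crossings in a disk bounded by a part of $Q$ and by subpaths $M_L$ and $M_R$ of the outer cycles of $L$ and $R$. Both subpaths start at $v$, and none of their inner vertices is incident with $S$.

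In $\mathcal D$, the graph $M-e$ lies in one face of $L\cup R$. We view this face as a disk with two copies of $v$ on its boundary. In a plane graph, the common vertices of a facial cycle and any other cycle have the same cyclic order on both. Consequently, the boundary of our disk has an arc in $L$ which starts at a copy of $v$, visits $V(M\cap L)$ in the order of $M_L$, and has no inner vertex incident with $S$. We call this arc $M_L$ again, and treat $M_R$ likewise.

A \emph{rail} is a path in $M-v$ from $L$ to $R$ with no inner vertex in $L\cup R$. Let $r$ be the maximum number of edge-disjoint rails. Let $F$ be a rail with the fewest crossings with $S$ in $\mathcal D$, say $k$; we shortcut any self-crossings of its curve. Let $\mathcal D_0$ be the subdrawing formed by $L$, $R$, and $S$, and let $c_0$ be its number of crossings. Then $c_0+kr\le c-1$.

By Menger's theorem and planar duality, a curve from $v$ crossing $r$ edges splits the original plane drawing of $M$ into two pieces. Add these pieces to $\mathcal D_0$ close to $M_L$ and $M_R$, and lead the $r$ edges along $F$. If $M_L$ and $M_R$ start at the same copy of $v$, this draws $G$ with at most $c_0+kr<c$ crossings, which is impossible. So they start at different copies. Then one piece has to be mirrored, the $r$ edges cross pairwise, and we obtain
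\begin{equation}\label{eq:one}
c\le c_0+kr+\tbinom r2 .
\end{equation}

A vertex meeting all rails would be a pinch on the chosen part of $Q$. Hence there are two vertex-disjoint rails. By planarity of the original drawing, the one that starts nearer to $v$ on $M_L$ also ends nearer to $v$ on $M_R$. In $\mathcal D$ the two arcs start at different copies of $v$, so the ends of these rails alternate and the rails cross. Therefore
\begin{equation}\label{eq:two}
c_0+kr+1\le c-1 .
\end{equation}
This gives $kr+2\le c$ and, together with~\eqref{eq:one}, $r\ge3$.

Finally, take a simple closed curve that leaves $v$ along $M_L$, follows $F$, and returns along $M_R$. It separates $L$ from $R$, and meets $\mathcal D_0$ in $v$ and in at most $k$ further points. Reflect the side containing $R$, keeping $v$ fixed, and rejoin the severed edges at a cost of at most $\binom k2$ crossings. Now $M_L$ and $M_R$ leave $v$ in the same corner of a face, and $M$ can be drawn in that face without crossings. Thus $c\le c_0+\binom k2$, and~\eqref{eq:two} yields $kr+2\le\binom k2$.
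\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $D=\max_{c\le25}f(c,24c+6)$. If the maximum degree exceeds $D$, then Lemma~\ref{lem:redraw} gives $\binom k2\ge3k+2$. Hence $k\ge8$ and $c\ge3k+2\ge26$.
\end{proof}

\section{Simple $13$-crossing-critical graphs with large degrees}\label{sec:simple}

Our starting point is the chain of wedges of~\cite{B}, with its double edges opened into triangles as suggested at the end of that paper. The remaining thick edges of that construction are avoided in two ways. At the two ends we use subcubic walls, a standard device for fixing rotations~\cite{PSS}; a parity argument will show that whatever is left of them in a critical subgraph is harmless. Between the vertices of large degree we use an explicit network all of whose edges are essential.

The \emph{wall} consists of $25$ concentric cycles $(i,1)(i,2)\dots(i,30)$, for $1\le i\le25$, and the edges from $(i,2j)$ to $(i+1,2j-1)$, for $i\le24$ and $1\le j\le15$. Its \emph{terminals} are the $15$ vertices $(25,2j)$. Disjoint radial paths join the terminals to any one of the cycles, preserving their cyclic order.

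The \emph{link} from $h$ to $h'$ has further vertices $y_1,\dots,y_7$ and $z_1,\dots,z_7$, where $y_1=z_1$. Its edges are
\[
hy_i,\ h'z_i\quad(1\le i\le7),\qquad y_iy_{i+1},\ z_iz_{i+1}\quad(1\le i\le6),\qquad y_iz_i\quad(2\le i\le6).
\]
It is the union of seven edge-disjoint paths: $hy_1h'$, $hy_2y_1z_2h'$, and $hy_iy_{i-1}z_{i-1}z_ih'$ for $3\le i\le7$.

\begin{definition}\label{def:simple}
Let $m\ge3$, and let $n_1,\dots,n_m$ be positive integers such that $n_1=2$, $n_m\ge2$, and $n_1+\dots+n_m+m-1$ is an even number $2n$. The graph $G$ is built as follows (Figure~\ref{fig:simple}).
\begin{itemize}
\item Take a path $t_0t_1\dots t_{n+1}$ and edges $s_{2i}s_{2i+1}$ for $0\le i\le n$. The pair $\{t_it_{i+1},s_{2i}s_{2i+1}\}$ is the \emph{$i$-th gap}. For $1\le\ell\le2n$, add a triangle on $s_\ell$, the \emph{apex} $t_{\lceil\ell/2\rceil}$, and a new \emph{foot} $f_\ell$.
\item Add \emph{hubs} $h_1,\dots,h_m$. Join the first $n_1$ feet to $h_1$ by \emph{spokes}, replace the next foot by a link from $h_1$ to $h_2$, join the next $n_2$ feet to $h_2$, and so on. When $f_\ell$ is replaced and $t$ is its apex, the two edges at $f_\ell$ become $s_\ell y_7,tz_7$ for odd $\ell$, and $ty_7,s_\ell z_7$ for even $\ell$. The edges defined so far are the \emph{core edges}.
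\item Add walls $L$ and $R$. In cyclic order, the terminals of $L$ are seven neighbors of $h_1$, then $s_0,t_0,u_1,\dots,u_6$. Those of $R$ are seven neighbors of $h_m$, then $s_{2n+1},t_{n+1},v_6,\dots,v_1$. Add the six \emph{blue} edges $\beta_i=u_iv_i$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.78]
\draw[fill=black!12] (-3.5,-0.4) rectangle (-2.4,4.8);
\draw[fill=black!12] (11.4,-0.4) rectangle (12.5,4.8);
\node at (-2.95,2) {$L$}; \node at (11.95,2) {$R$};
\node[lab] (h1) at (0,0) {$h_1$}; \node[lab] (h2) at (7,0) {$h_2$};
\node[lab] (hm) at (9.8,0) {$h_m$};
\foreach \k in {0,...,6}{\draw (-2.4,-0.2+0.2*\k)--(h1); \draw (11.4,-0.2+0.2*\k)--(hm);}
\foreach \k in {1,...,6}{
 \draw[blue] (-3.5,5-0.8*\k)--(-3.9,5-0.8*\k) node[left]{\small$\beta_\k$};
 \draw[blue] (12.5,-0.6+0.8*\k)--(12.9,-0.6+0.8*\k) node[right]{\small$\beta_\k$};}
\foreach \i in {1,...,6}{
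 \node[dot] (y\i) at (3.72-0.22*\i,0.42*\i-0.42) {};
 \node[dot] (z\i) at (3.28+0.22*\i,0.42*\i-0.42) {};}
\node[lab] (y7) at (2.05,2.7) {$y_7$}; \node[lab] (z7) at (4.95,2.7) {$z_7$};
\node at (3.5,-0.35) {\scriptsize$y_1=z_1$};
\foreach \i in {1,...,7}{\draw (h1)--(y\i); \draw (h2)--(z\i);}
\foreach \i in {2,...,6}{\draw (y\i)--(z\i);}
\draw (y1)--(y2)--(y3)--(y4)--(y5)--(y6)--(y7) (z1)--(z2)--(z3)--(z4)--(z5)--(z6)--(z7);
\node[lab] (t0) at (-2.4,4.5) {$t_0$}; \node[lab] (s0) at (-2.4,3.6) {$s_0$};
\node[lab] (t1) at (0,4.5) {$t_1$}; \node[lab] (t2) at (4.95,4.5) {$t_2$};
\node[lab] (s1) at (-1.2,3.6) {$s_1$}; \node[lab] (f1) at (-0.5,2.5) {$f_1$};
\node[lab] (s2) at (1.2,3.6) {$s_2$}; \node[lab] (f2) at (0.5,2.5) {$f_2$};
\node[lab] (s3) at (2.7,3.6) {$s_3$};
\node[lab] (s4) at (6.9,3.6) {$s_4$}; \node[lab] (f4) at (6.4,2.5) {$f_4$};
\draw (t0)--(t1)--(t2)--(7.8,4.5) (s0)--(s1) (s2)--(s3) (s4)--(7.8,3.6);
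\draw (t1)--(s1)--(f1)--(t1)--(s2)--(f2)--(t1) (f1)--(h1)--(f2);
\draw (y7)--(s3)--(t2)--(z7) (t2)--(s4)--(f4)--(t2) (f4)--(h2);
\draw (10.4,4.5)--(11.4,4.5) (10.4,3.6)--(11.4,3.6);
\node at (8.8,2.2) {\Large$\cdots$};
\end{tikzpicture}
\caption{The plane drawing of $G$ without its blue edges. The foot $f_3$ is replaced by a link.}
\label{fig:simple}
\end{figure}

The graph $G$ is simple, its wall vertices have degree at most $3$, and $h_j$ has degree $14+n_j$ for $1<j<m$.

\begin{lemma}\label{lem:13}
$\crn(G)\ge13$.
\end{lemma}

\begin{proof}
Suppose that a drawing has at most $12$ crossings. Then the walls contain uncrossed concentric cycles $C_L$ and $C_R$. Move the terminals onto these cycles by prolonging their outside edges along the radial paths, and discard the rest of the walls. Any two consecutive members of $C_L,h_1,\dots,h_m,C_R$ are joined by a \emph{bundle} of seven edge-disjoint paths. The two \emph{rails} are the edge-disjoint paths
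\[
t_0t_1\dots t_{n+1}\qquad\text{and}\qquad s_0s_1t_1s_2s_3t_2\dots t_ns_{2n}s_{2n+1}.
\]
Call the rails and the blue edges \emph{marked}. They are vertex-disjoint from the bundles.

Choose one path from each bundle. Their union contains an arc $Z$ from $C_L$ to $C_R$. Cutting the annulus between $C_L$ and $C_R$ along $Z$ gives a disk. If $Z^+,Z^-$ are the two sides of $Z$, then the boundary of the disk reads
\begin{align*}
&Z^+,s_0,t_0,u_1,\dots,u_6,\ Z^-,v_1,\dots,v_6,t_{n+1},s_{2n+1},\qquad\text{or}\\
&Z^+,s_0,t_0,u_1,\dots,u_6,\ Z^-,s_{2n+1},t_{n+1},v_6,\dots,v_1 .
\end{align*}
Consider the marked paths that avoid $Z$. With the first order, the blue ones cross pairwise. With the second order, every blue one crosses every rail.

Assume first that in some bundle all seven paths are crossed by marked paths. There is only one such bundle, and one of its paths has just one such crossing. Ignoring the marked path involved, we can choose $Z$ to avoid the other seven. These have at least $\min\{\binom52,\,5\cdot2,\,6\cdot1\}=6$ crossings among themselves. The total is at least $7+6=13$, a contradiction.

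Hence $Z$ can be chosen to avoid all marked paths. Since $\binom62>12$, the second order holds. Every blue edge then crosses every rail exactly once, and there are no other crossings. We may therefore assume that $Z$ uses the path $hy_1h'$ of every link.

The edge $\beta_1$ divides the disk into a part containing $Z^+,s_0$ and a part containing $Z^-,s_{2n+1}$. It cannot cross the edge from a vertex $s_\ell$ to its apex, because these two vertices are also joined by an uncrossed path avoiding $Z$, through $f_\ell$ or through $y_7y_6z_6z_7$. So $\beta_1$ crosses the second rail in an edge $s_{2i}s_{2i+1}$. Extend this edge at each end through a foot, $y_7$, or $z_7$ to a hub, unless that end is $s_0$ or $s_{2n+1}$. The extensions are uncrossed, so we obtain a path from $Z^+\cup\{s_0\}$ to $Z^-\cup\{s_{2n+1}\}$. It is vertex-disjoint from the first rail, and its ends alternate with $t_0,t_{n+1}$. This forces a thirteenth crossing.
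\end{proof}

All the drawings that we need come from one operation on Figure~\ref{fig:simple}. Take a curve that descends from the outer face, crosses a set $K$ of edges, and passes through a hub into the outer face below. Delete $K$, and reflect the part to the right of the curve in the line of the hubs. The blue edges can now be added without crossings. The left ends of $K$ lie on a face $\Omega_1$, which is also incident with $\beta_1$ and with the former lower boundary of the right part. The right ends lie on a face $\Omega_2$, which is also incident with $\beta_6$ and with the lower boundary of the left part.

Reinsert the edges of $K$ side by side across the blue edges. Owing to the reflection they cross each other, and the drawing has $6|K|+\binom{|K|}2$ crossings. We call this \emph{twisting at $K$}. If $|K|=2$ and the two edges can be interchanged at one end, their mutual crossing disappears. Twisting at a gap shows that $\crn(G)=13$.

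\begin{lemma}\label{lem:core}
For $c=13$, every core edge of $G$ is essential.
\end{lemma}

\begin{proof}
The edges of a gap are crossed when we twist at it.

Delete the spoke at $f_\ell$, or the edge from $s_\ell$ to its foot or link, and twist at the gap incident with $s_\ell$. Before the gap edges are reinserted, $s_\ell$ lies in a piece attached only at its apex. Moving this piece to the other side of the upper gap edge interchanges the two ends, and leaves $12$ crossings.

The three edges leaving $t_i$ to the left form a set at which we can twist, and so do the three leaving to the right. After one of the three is deleted, the other two can be interchanged at $t_i$. Again $12$ crossings remain.

Finally, consider the link from $h$ to $h'$ replacing $f_\ell$. By symmetry, let $\ell=2i-1$. Every edge of the link lies in one of the following cuts of size $7$.
\begin{itemize}
\item \emph{The cut $\{hy_1,\dots,hy_7\}$.} Twist at gap $i-1$, but lead $s_{\ell-1}s_\ell$ from $\Omega_1$ to $\Omega_2$ through this cut instead of across the blue edges. The two gap edges now cross in neither face. The drawing has $6+7=13$ crossings, and all edges of the cut are crossed.
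\item \emph{The cuts $\{hy_1,\dots,hy_j,\ y_jy_{j+1},\ y_{j+1}z_{j+1},\dots,y_6z_6\}$ for $1\le j\le6$, and their mirror images.} Each leads from below the link to the face $y_7y_6z_6z_7t_is_\ell$. Twist at gap $i-1$, but lead both gap edges from $\Omega_1$ through the cut. They reach the edge $s_\ell t_i$ from the side opposite to that in Figure~\ref{fig:simple}, which interchanges their ends.
\item \emph{The cut $\{h'z_1,\dots,h'z_7\}$.} Twist at gap $i$. Move $s_{\ell+1}$ over the edge $t_if_{\ell+1}$, and lead both gap edges from $\Omega_2$ through the cut. They reach $s_{\ell+1}t_i$ from the left instead of the right, which again interchanges their ends.
\end{itemize}
The drawings in the last two cases have $14$ crossings, two on each edge of the cut. In every case, deleting an edge of the cut leaves $12$ crossings.
\end{proof}

\begin{lemma}\label{lem:subdiv}
Every $13$-crossing-critical subgraph $H$ of $G$ is a subdivision of a simple $3$-connected graph.
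\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, $H$ contains all core edges. Consider the subdivided wheel with center $h_1$, rim $y_1y_2\dots y_7s_3s_2f_2t_1t_2z_7h_2y_1$, and edges from $h_1$ to $y_1,\dots,y_7,f_2$. Add first $s_3t_2$ and then $s_2t_1$. Each added edge joins inner vertices of two different subdivided edges, so the result $W\subseteq H$ is a subdivision of a $3$-connected graph. The second case of the preceding proof, with $\ell=3$ and $j=6$, gives a drawing $\mathcal D$ of $H$ in which every crossed edge joins two branch vertices of $W$.

Any block of $H$ not containing $W$ is uncrossed in $\mathcal D$, and hence planar. By criticality there is no such block, so $H$ is $2$-connected. It remains to show that every $2$-separation $(H_1,H_2)$ has a side which is a path. Suppose otherwise, and let $u,w$ be the common vertices.

We may assume that no branch vertex of $W$ is an inner vertex of $H_2$. Then no edge of $H_2$, except possibly $uw$, is crossed in $\mathcal D$. Since $H_1$ contains a $u$--$w$ path, $H_2+uw$ is planar. By Lemma~\ref{lem:two}, $H_2$ is a union of edge-disjoint $u$--$w$ paths and has no inner vertex of degree $3$.

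The vertices $s_1,\dots,s_{2n}$, the feet, and all vertices $y_7,z_7$ have degree $3$ in $H$. Every hub and every apex has three neighbors among them. Every other vertex of a link has three paths to them that share only their first vertex, namely to $y_7$, to $z_7$, and through a hub to a foot. Consequently, all inner vertices of $H_2$ lie in the walls. They have degree $2$, so $H_2$ consists of at least two internally disjoint $u$--$w$ paths.

If $u$ has degree $3$, then it has just one edge in $H_1$. This edge is not $uw$, since $H_1$ is not a path and $H$ is $2$-connected. Moving it to $H_2$ produces a side with an inner vertex of degree $3$, contrary to Lemma~\ref{lem:two}. Hence $u$, and likewise $w$, has degree at least $4$.

One of the paths of $H_2$ passes through the walls, so $u,w\in\{t_1,t_n,h_1,h_m\}$. These four vertices are pairwise non-adjacent, and each of $t_1,t_n$ has only one edge to the walls. Thus $\{u,w\}=\{h_1,h_m\}$, and each path of $H_2$ contains a blue edge. In Figure~\ref{fig:simple}, redraw one such path below the hubs, and draw the other blue edges above the picture. This gives $\crn(H)\le\binom52=10$, a contradiction.
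\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take $m=q+2$ and $n_{j+1}=d_j-14$ for $1\le j\le q$, and choose $n_m\in\{2,3\}$ to meet the parity condition. Suppress the vertices of degree $2$ in a $13$-crossing-critical subgraph of $G$. By Lemmas~\ref{lem:13}--\ref{lem:subdiv}, the result is simple, $3$-connected, and $13$-crossing-critical. Its crossing number is $13$, and $h_2,\dots,h_{q+1}$ have degrees $d_1,\dots,d_q$.

For $c>13$, take $c-13$ successive zip products with $K_{3,3}$ and apply Theorem~\ref{thm:zip}. A vertex of degree $3$ is available at each step, and the degrees of the hubs do not change.
\end{proof}

\section{$4$-connected crossing-critical construction}\label{sec:four}

The extremal case of Lemma~\ref{lem:redraw} suggests a graph with eight blue edges and three rails.

\begin{definition}\label{def:four}
Let $c\ge26$, $m\ge1$, $d\ge3$, and $n=md$. The graph $G_c$ has \emph{hubs} $x_1,\dots,x_m$, vertices $p_i,t_i,q_i$ for $1\le i\le n$, a \emph{left arm} $a_1,\dots,a_7$, and a \emph{right arm} $b_1,\dots,b_7$ (Figure~\ref{fig:four}). Its edges, $1$-thick unless stated otherwise, are the following:
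\begin{itemize}
\item the $c$-thick \emph{heavy} edges of the path $Y=a_1\dots a_7\,p_1\,x_1\dots x_m\,q_n\,b_7\dots b_1$ and of all paths $p_it_iq_i$;
\item all edges $p_iq_i$, and \emph{spokes} from $x_{\lceil i/d\rceil}$ to $p_i$ (for $i>1$) and to $q_i$ (for $i<n$);
\item for $1\le i<n$, the \emph{$i$-th gap}, formed by $t_it_{i+1}$ and the $2$-thick edge $q_ip_{i+1}$;
\item the \emph{ribs} $x_1a_i$ and $x_mb_i$ for $i=1,\dots,5$, of thickness $4,1,1,1,2$, respectively;
\item the edges $\eta=a_6p_1$ and $\varepsilon=a_7t_1$, and their counterparts $b_6q_n$ and $b_7t_n$;
\item the \emph{blue} edges $\beta_1,\dots,\beta_8$, which are $a_1b_7,\ a_1b_6,\ a_2b_5,\ a_3b_4,\ a_4b_3,\ a_5b_2,\ a_6b_1,\ a_7b_1$.
\end{itemize}
If $c=27$, we make $\varepsilon$ $2$-thick and add the edge $\gamma=x_1a_7$. If $c\ge28$, we instead replace $p_1q_1$ by a \emph{gadget}: a copy of $K_4$ with $(c-26)$-thick edges, joined to $x_1,p_1,t_1,q_1$ by a matching.
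\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.12,yscale=0.85]
\foreach \i in {1,...,7}{\node[lab] (a\i) at (\i-1,0) {$a_\i$};}
\node[lab] (p1) at (7,0) {$p_1$}; \node[lab] (x) at (9,0) {$x_1$};
\node[lab] (t1) at (7.3,2.2) {$t_1$}; \node[lab] (q1) at (8.1,1.1) {$q_1$};
\node[lab] (p2) at (9.3,1.1) {$p_2$}; \node[lab] (t2) at (9.8,2.2) {$t_2$};
\node[lab] (q2) at (10.3,1.1) {$q_2$};
\draw[line width=1.8pt] (a1)--(a2)--(a3)--(a4)--(a5)--(a6)--(a7)--(p1)--(x)--(11.2,0)
 (p1)--(t1)--(q1) (p2)--(t2)--(q2);
\draw (p1)--(q1)--(x)--(p2)--(q2)--(x) (t1)--(t2)--(11.2,2.2);
\draw (a7)--node[above left,pos=0.7]{\small$\varepsilon$}(t1);
\draw (q1)--node[above]{\scriptsize2}(p2); \draw (q2)--node[above]{\scriptsize2}(11.2,1.1);
\draw (a6) to[bend right=45] node[below]{\small$\eta$} (p1);
\draw (a5) to[bend right=48] node[above,pos=0.7]{\scriptsize2} (x);
\foreach \i in {2,3,4}{\draw (a\i) to[bend right=50] (x);}
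\draw (a1) to[bend right=52] node[below]{\scriptsize4} (x);
\draw[blue] (a1)--(-0.3,0.9) node[above]{\small$\beta_1$} (a1)--(0.3,0.9) node[above]{\small$\beta_2$};
\foreach \i/\j in {2/3,3/4,4/5,5/6,6/7,7/8}{\draw[blue] (a\i)--(\i-1,0.9) node[above]{\small$\beta_\j$};}
\node at (11.7,1.1) {$\cdots$};
\end{tikzpicture}
\caption{The left end of $G_{26}$, with heavy edges in bold. The right end is its mirror image, with the numbering of the blue edges reversed.}
\label{fig:four}
\end{figure}

As in~\cite{HK}, the lower bound sorts edges by the side on which they meet an uncrossed path.

\begin{lemma}\label{lem:26}
$\crn(G_c)\ge c$.
\end{lemma}

\begin{proof}
Suppose that a drawing, with every bunch following one curve, has fewer than $c$ crossings. The heavy edges are uncrossed, so we may contract the hubs to one vertex $x$.

Let $c\ge28$. Contracting the path $xp_1t_1q_1$ would turn the gadget into a $K_5$. Two independent edges of this $K_5$ cross, and at least one of them is $(c-26)$-thick. Keeping only a $p_1$--$q_1$ path of the gadget, without its self-crossings, thus removes at least $c-26$ crossings. It therefore suffices to treat $c=26+\delta$ with $\delta\in\{0,1\}$.

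The path $Y$ with the two \emph{branches} $p_1t_1q_1$ and $q_nt_np_n$ is an uncrossed tree, whose complement we view as a disk. Three edge-disjoint \emph{rails}, made of gap edges and heavy edges, join the branches. For each arm, let $+$ be the side of $Y$ on which the nearer branch is attached, and let $-$ be the other side. Let $\alpha_i$ and $\alpha_i'$ be the sides on which $\beta_i$ meets the left and the right arm; at $a_1$ and $b_1$ choose them arbitrarily.

\smallskip\noindent\emph{Local crossings.}
We claim that $\eta,\varepsilon,\gamma$ carry at least $\delta$ crossings, and at least $\delta+1$ if $\alpha_8=-$. If $\varepsilon$ meets $a_7$ on side $-$, it crosses $\beta_1,\dots,\beta_7$. Assume that it does not. If $\eta$ meets $p_1$ on side $+$, then it crosses the $(1+\delta)$-thick edge $\varepsilon$ or all three rails. Otherwise $\eta$ separates side $-$ of $a_7$ from $x$ and from the right arm, and so crosses $\beta_8$ if $\alpha_8=-$. In that situation $\gamma$, if present, crosses $\eta$ when it meets $a_7$ on side $-$, and crosses the rails or $\beta_1,\dots,\beta_7$ when it meets $a_7$ on side $+$.

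This proves the claim. The same argument applies to the right arm, with $\delta=0$ and $\alpha_1'$ in place of $\alpha_8$, and finds different crossings. We call all these crossings \emph{local}.

\smallskip\noindent\emph{Branches on opposite sides of $Y$.}
Every blue edge crosses every rail, which gives $24$ crossings. Thus $a_7t_1$ and $b_7t_n$ meet their arms on side $+$, as otherwise there would be seven more. The $\delta$ local crossings then involve $\eta$ or $\gamma$. Delete these two edges; at most $25$ crossings remain.

Some blue edge $\beta$ now has only its three crossings with the rails. As the heavy edges are uncrossed, $\beta$ crosses precisely the edges of one gap, say the $i$-th. Since $p_1q_1$ and $xq_i$ avoid $\beta$, they meet $Y$ on the side of the left branch. Similarly, $p_nq_n$ and $xp_{i+1}$ meet $Y$ on the other side. Hence the ends of each of
\[
p_1q_1p_2q_2\dots p_nq_n\qquad\text{and}\qquad xq_ip_{i+1}x
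\]
alternate around $Y$ with the ends of $a_7t_1\dots t_nb_7$. These two curves can be taken edge-disjoint, and share no vertex with the third. So there are $26$ crossings, a contradiction.

\smallskip\noindent\emph{Branches on the same side of $Y$.}
We count parallel ribs separately. A rib is \emph{high} if it leaves $x$ on side $+$, and \emph{low} otherwise. By a \emph{pair} we mean indices $(i,j)$ with $1\le i<j\le8$, other than $(1,2)$ and $(7,8)$. Alternation of ends gives the following.
\begin{enumerate}
\item[(i)] A high rib crosses all three rails.
\item[(ii)] A rib leaving $x$ on side $\theta$ crosses every blue edge that meets the same arm on side $\theta$ and strictly closer to $x$.
\item[(iii)] If $(i,j)$ is a pair and $\alpha_j=\alpha_i'$, then $\beta_i$ crosses $\beta_j$.
\end{enumerate}
Choose distinct ribs $e_1,\dots,e_6$, where $e_i$ ends at the left end of $\beta_i$, and distinct ribs $e_3',\dots,e_8'$, where $e_j'$ ends at the right end of $\beta_j$. This leaves two \emph{spare} ribs at each of $a_1,b_1$, and one at each of $a_5,b_5$. A pair $(i,j)$ \emph{pays} if $e_i$ and $e_j'$ are both high or both low. In that case, by (ii) and (iii), $e_i$ crosses $\beta_j$, or $e_j'$ crosses $\beta_i$, or $\beta_i$ crosses $\beta_j$. Different pairs give different crossings.

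Let $I=\{i: e_i\text{ is high}\}$, $J=\{j: e_j'\text{ is high}\}$, $\mu=|I\cup J|$, and $N=\{1,\dots,8\}\setminus(I\cup J)$. Put
\[
g(\mu)=3\mu+\tbinom{8-\mu}2\ge18 .
\]
All pairs inside $N$ pay. Together with (i), this gives $g(\mu)$ crossings, less one for each of the sets $\{1,2\}$ and $\{7,8\}$ contained in $N$. We distinguish three cases.

\emph{The ribs at $a_1$ and at $b_1$ are high.} Then $N\subseteq\{3,\dots,6\}$, and four spare ribs cross the rails. The total is at least $18+12$.

\emph{Exactly one of these two bunches is high.} We describe the case of $a_1$; the other is symmetric. With the two spare ribs at $a_1$, we have $17+6=23$ crossings. If $\alpha_7=+$ or $\alpha_8=+$, that blue edge crosses all four ribs at $a_1$, and with the local crossings we reach $27+\delta$. Otherwise the spare rib at $a_5$ crosses the rails or both $\beta_7$ and $\beta_8$, and there are $\delta+1$ local crossings. The total is at least $26+\delta$.

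\emph{Both bunches are low.} Then $1,2,7,8\in N$ and $\mu\le4$. Each $i\in I\cup J$ gives at least two further crossings. Indeed, if $i\in I\cap J$, it has a second high rib; if $i\in I\setminus J$, the pairs $(1,i),(2,i)$ pay; and if $i\in J\setminus I$, the pairs $(i,7),(i,8)$ pay. Next, by (ii), each of $\beta_7,\beta_8$ crosses both spare ribs at $a_1$ or all $e_i$ with $i\in I$. Likewise, each of $\beta_1,\beta_2$ crosses both spare ribs at $b_1$ or all $e_j'$ with $j\in J$. These crossings have not been counted yet, and there are at least $2\min\{2,\mu\}$ of them. For $\mu=0,1,2,3,4$, the resulting bound
\[
g(\mu)-2+2\mu+2\min\{2,\mu\}
\]
equals $26,26,27,27,28$. The $\delta$ local crossings complete the contradiction.
\end{proof}

\begin{lemma}\label{lem:ess4}
All edges of $G_c$ are essential, except possibly $x_1p_1$, $x_mq_n$, and $\gamma$.
\end{lemma}

\begin{proof}
Without the blue edges, $G_c$ is drawn as in Figure~\ref{fig:four} with $c-26$ crossings. For $c=27$, the edge $\gamma$ crosses $\eta$. For $c\ge28$, the gadget lies in the face $x_1p_1t_1q_1$, and one matching edge crosses one edge of the $K_4$. The counts below are in excess of $c-26$. It thus suffices to show that an edge is crossed in a drawing with $26$ crossings, or that its deletion allows at most $25$. The right arm is handled like the left one.

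\smallskip\noindent\emph{The gadget.}
Adding the blue edges above the picture gives the \emph{plain} drawing, with $\binom82-2=26$ crossings. Every edge-deleted $K_5$ is planar, and any two cyclic orders of four edges agree up to reflection and one swap of neighbors. So the gadget minus any of its edges can be drawn in its face with at most one crossing, which is fewer than $c-26$.

\smallskip\noindent\emph{Blue edges, gaps, spokes, and the edges $p_iq_i$.}
Twisting at the $i$-th gap, as in Section~\ref{sec:simple}, gives $3\cdot8+2=26$ crossings. We can trade the two crossings within the gap for two others: let $t_it_{i+1}$ leave $t_i$ on the other side of $t_iq_i$, crossing $p_iq_i$ (or the gadget edge at $q_i$) and then the spoke at $q_i$. Symmetrically, it can cross $p_{i+1}q_{i+1}$ and the spoke at $p_{i+1}$.

\smallskip\noindent\emph{Ribs, $\eta$, and $\varepsilon$.}
Let the blue edges leave the left arm from below and reach the right arm from above, so that they do not cross each other. Lead the seven ribs at $a_1,\dots,a_4$ from $x_1$ across the first gap, and then above the arm. Draw $\eta$ above $Y$, across $\varepsilon$. The two ribs at $a_5$ stay below and cross $\beta_7,\beta_8$. The count is $21+1+4=26$. For $c=27$, the second crossing of $\eta$ with $\varepsilon$ replaces its crossing with $\gamma$.

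\smallskip\noindent\emph{Heavy edges outside the arms.}
After deleting $t_ip_i$ or $t_iq_i$, twist at $p_iq_i$ (or one matching edge of the gadget) together with one edge of the path $a_7t_1\dots t_nb_7$. After deleting $a_7p_1$, twist at $\{\eta,\varepsilon\}$. This costs $17$, unless the $2$-thick $\varepsilon$ is involved. In that case $\varepsilon$ need not cross the adjacent edge $\beta_8$, and the cost is $8+2\cdot7+2=24$. After deleting $x_jx_{j+1}$, twist at the gap above it and lead the gap edges through the opening. This costs $2$.

\smallskip\noindent\emph{Edges of the arms.}
Delete $a_ia_{i+1}$ from the plain drawing. If $i\ge2$, mirror the part formed by $a_1,\dots,a_i$ and their ribs, keeping $x_1$ fixed. The blue edges at these vertices no longer cross each other. For $i\le5$ this saves at least two crossings. For $i=6$ it saves $20$, while $\eta$ has to cross nine ribs. If $i=1$, move $a_1$ next to $x_1$, below the first gap, and lead $\beta_1,\beta_2$ across this gap. They then cross no blue edge, and the count is $14+6=20$.
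\end{proof}

\begin{lemma}\label{lem:conn}
The graph $E$ obtained from $G_c$ by deleting $x_1p_1$, $x_mq_n$, and $\gamma$ is $4$-connected.
\end{lemma}

\begin{proof}
First let $m=1$, $x=x_1$, and $c\le27$. The edges $a_6a_7$ and $b_6b_7$, with the two pairs of disjoint paths
\[
a_7t_1\dots t_nb_7,\quad a_6p_1q_1\dots p_nq_nb_6\qquad\text{and}\qquad a_7b_1\dots b_6,\quad a_6\dots a_1b_7,
\]
form a subdivision of $K_4$ that spans $E-x$. Each inner vertex of one of these paths has a neighbor on the other path of its pair, and hence three internally disjoint paths to distinct branch vertices. So $E-x$ is $3$-connected.

It now suffices to join each non-neighbor of $x$ to four distinct neighbors of $x$ by paths sharing only their first vertex. For $t_i$ with $1<i<n$, go to $p_i$, to $q_i$, through $t_{i-1}$ to $q_{i-1}$, and through $t_{i+1}$ to $p_{i+1}$. Up to symmetry, the remaining cases are
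\[
\begin{array}{lllll}
a_6: & a_6a_5, & a_6b_1, & a_6p_1q_1, & a_6a_7t_1t_2p_2;\\
a_7: & a_7a_6a_5, & a_7b_1, & a_7p_1q_1, & a_7t_1t_2p_2;\\
p_1: & p_1a_6a_5, & p_1a_7b_1, & p_1q_1, & p_1t_1t_2p_2;\\
t_1: & t_1p_1a_6a_5, & t_1a_7b_1, & t_1q_1, & t_1t_2p_2.
\end{array}
\]

Next insert the gadget, and delete at most three vertices. The remaining old vertices stay connected: either the $K_4$ is intact and substitutes for $p_1q_1$, or we have removed at most two vertices and one edge from a $4$-connected graph. The rest of the $K_4$ is attached by a surviving matching edge.

Finally, splitting a vertex into two adjacent vertices, each with at least three other neighbors, preserves $4$-connectivity. This gives the claim for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We may assume $d\ge3$. By Lemma~\ref{lem:26}, $G_c$ has a $c$-crossing-critical subgraph $H$. By Lemma~\ref{lem:ess4} and Observation~\ref{obs:ess}, $H$ contains the underlying simple graph of $E$ as a spanning subgraph. Hence $H$ is $4$-connected by Lemma~\ref{lem:conn}, and each of its $m$ hubs has at least $2d-2\ge d$ spokes.
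\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

For $6$-connected graphs, Richter's conjecture holds for every $c$. By Euler's formula, a vertex with $\Delta$ distinct neighbors in such a graph forces at least $\Delta/2$ crossings. The crossing number of a $c$-crossing-critical graph is bounded~\cite{RT}, and its edges are at most $c$-thick. Thus only one value of the connectivity is undecided.

\begin{problem}
For which $c\ge26$ do $5$-connected $c$-crossing-critical graphs have bounded maximum degree?
\end{problem}

The method of Section~\ref{sec:simple} depends on vertices of degree $3$, and does not remove the parallel edges from Theorem~\ref{thm:four}.

\begin{problem}
Is there a $c$ for which simple $4$-connected $c$-crossing-critical graphs have unbounded maximum degree? If so, is the least such $c$ equal to $26$?
\end{problem}

Unlike the multigraphs of~\cite{HK}, our simple graphs do not realize all small degrees.

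\begin{problem}
Which degrees below $15$ occur arbitrarily often in simple $3$-connected $13$-crossing-critical graphs?
\end{problem}

Lastly, the constant in Theorem~\ref{thm:bounded} comes from Theorem~\ref{thm:fan} and is enormous. We have not determined the optimal degree bounds, either there or for $c\le12$.

\end{document}
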